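\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Simplicity of eigenvalues in the Anderson model\\ from one identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a self-contained half-page proof that all eigenvalues of the Anderson
model are almost surely simple when the single-site distribution has no atoms.
This contains the theorem of Klein and Molchanov. The proof applies Green's
identity twice and then Bessel's inequality. It uses no Minami estimate,
resolvent, spectral measure, cyclic subspace or perturbation theory. As a
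by-product, the method gives simplicity of the low eigenvalues of continuum
Anderson models, without localization and without a density.
\end{abstract}

\section{Introduction}

For a potential $v\in\R^{\Z^d}$ let $H_v=-\Delta+v$ on $\ell^2(\Z^d)$, where
$(\Delta f)(z)=\sum_{|w-z|=1}f(w)$. The domain of $H_v$ is
$\{f\in\ell^2: vf\in\ell^2\}$. Since $\Delta$ is bounded, any $f\in\ell^2$
that satisfies $-\Delta f+vf=Ef$ at every site belongs to this domain. Inner
products are linear in the second argument.

\begin{theorem}\label{main}
Let $v(x)$, $x\in\Z^d$, be independent real random variables whose
distributions have no atoms. Then, with probability one, every eigenvalue of
$H_v$ is simple.
\end{theorem}

Klein and Molchanov \cite{KM} proved that, for i.i.d.\ potentials with a
bounded density, almost surely no eigenvalue has two linearly independent
eigenfunctions that are $O(|x|^{-\beta})$ with $\beta>5d/2$. A distribution
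with a density has no atoms, and Theorem~\ref{main} covers all $\ell^2$
eigenfunctions. So it contains their theorem, and also their corollary on
intervals of exponential localization.

\paragraph{Previous proofs.} We know of three approaches.
\begin{enumerate}
\item Simon \cite{S} first proved simplicity, for absolutely continuous
distributions, using spectral averaging and boundary values of Green
functions. His method was extended to the singular spectrum by Jak\v si\'c
and Last \cite{JL}, and to some higher-rank models by Naboko, Nichols and
Stolz \cite{NNS}.

\item Klein and Molchanov truncate the eigenfunctions to large boxes and
combine Minami's estimate \cite{M} with the Borel--Cantelli lemma. A shorter
proof of Minami's estimate is given in \cite{CGK1}.

\item Aizenman and Warzel \cite[Appendix~B]{AW} proved Theorem~\ref{main},
even for dependent potentials with atomless conditional distributions. Theirs
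is the simplest earlier proof that we know. They split $\ell^2$ into the
cyclic subspace of $\delta_x$ and its orthogonal complement. The eigenvalues
on the complement form a countable set that does not depend on $v(x)$. They
show that the spectral measure of $\delta_x$ almost surely does not charge
this set. That step rests on the rank-one theory of Aronszajn and
Simon--Wolff \cite{A,SW}, which characterizes the atoms of the spectral
measure by boundary values of the resolvent.
\end{enumerate}

\paragraph{What is new.}
The statement of Theorem~\ref{main} is due to \cite{AW}. Our contribution is
the proof in Section~\ref{proof}. Like \cite{AW}, we vary the potential at one
site and show that few values are bad. We do this by comparing two bad values
directly with each other, which produces a pair of orthogonal vectors. This
comparison is the single line \eqref{two} below. It replaces the cyclic
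decomposition, the spectral measures, the rank-one theory and the lemma on
countable sets of energies. Even the spectral theorem is not needed. The whole
proof, including measurability of the event, uses only the symmetry of
$\Delta$, Bessel's inequality, a diagonal subsequence and Fubini's theorem.

The direct comparison also works when the perturbation is not of rank one. In
Section~\ref{cont} it gives a result in the continuum that is, to our
knowledge, new. That section is not needed for Theorem~\ref{main}.

\section{Proof of Theorem~\ref{main}}\label{proof}

For $x,y\in\Z^d$ and $n\in\N$, let $F_{x,y,n}$ be the set of potentials $v$
for which there exist $E\in\R$ and $\varphi,\psi\in\ker(H_v-E)$ with
\begin{equation}\label{norm}
\varphi(x)=1,\qquad \psi(x)=0,\qquad \psi(y)=1,\qquad
|E|,\ \|\varphi\|,\ \|\psi\|\le n .
\end{equation}
Call $(E,\varphi,\psi)$ a \emph{witness} for $v$. The union of these countably
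many sets is exactly the set of $v$ with a multiple eigenvalue. Indeed,
\eqref{norm} makes $\varphi,\psi$ linearly independent. Conversely, given
independent $\varphi,\psi\in\ker(H_v-E)$, scale $\varphi$ to equal $1$ at some
site $x$, replace $\psi$ by $\psi-\psi(x)\varphi\neq0$, and scale this to
equal $1$ at some site $y$. So it suffices to show that each $F=F_{x,y,n}$ has
probability zero.

\medskip\noindent
\textbf{Step 1.} \emph{If the potential is fixed away from $x$, then at most
$n^2$ values of $v(x)$ give a point of $F$.}

Choose a witness for each such point. Let $v$ and $v'=v+t\delta_x$, $t\ne0$,
be two of the points, with witnesses $(E,\varphi,\psi)$ and
$(E',\varphi',\psi')$. If $H_vf=Ef$ and $H_{v'}f'=E'f'$, the symmetry of
$\Delta$ gives Green's identity
\[
(E'-E)\ip{f}{f'}=\ip{f}{H_{v'}f'}-\ip{H_vf}{f'}=t\,\overline{f(x)}\,f'(x).
\]
In particular,
\begin{equation}\label{two}
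(E'-E)\ip{\varphi}{\varphi'}=t,\qquad (E'-E)\ip{\psi}{\psi'}=0 .
\end{equation}
The first equation gives $E'\ne E$, and then the second gives
$\psi\perp\psi'$. So the vectors $\psi/\|\psi\|$ attached to the different
points are orthonormal. Each has inner product at least $1/n$ with $\delta_y$.
By Bessel's inequality there are at most $n^2$ of them.

\medskip\noindent
\textbf{Step 2.} \emph{$F$ is closed in the product topology, and hence
measurable.}

Let $v_k\in F$ converge pointwise to $v$, with witnesses
$(E_k,\varphi_k,\psi_k)$. The countably many sequences $E_k$, $\varphi_k(z)$,
$\psi_k(z)$, $z\in\Z^d$, are bounded by $n$, so they converge along a common
subsequence. The limits satisfy \eqref{norm}, by Fatou's lemma for the norms.
They satisfy the eigenvalue equation for $v$, because at each site it has
finitely many terms. Thus $v\in F$.

\medskip\noindent
By Step 2 and Fubini's theorem, we may compute $\mathbb P(F)$ by integrating
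over $v(x)$ first. By Step 1 the inner integral is the probability that $v(x)$
lies in a given finite set, which is zero. \qed

\begin{remark}
The same proof gives the generality of \cite{AW}. First, $\Z^d$ may be any
countable set and $-\Delta$ any bounded self-adjoint operator $A$. In Step 2,
bounded pointwise convergence in $\ell^2$ implies weak convergence, so
$(A\varphi_k)(z)=\ip{A\delta_z}{\varphi_k}$ still passes to the limit. Second,
independence is used only in the last paragraph. There it is enough that the
conditional distribution of $v(x)$, given the other values, almost surely has
no atoms.
\end{remark}

\section{The same method in the continuum}\label{cont}

One aim of \cite{KM} was a proof that could be carried over to the continuum.
On $L^2(\R^d)$, with $\Delta$ now the usual Laplacian, consider
\[
H_\omega=-\Delta+\sum_{j\in\Z^d}\omega_ju_j,\qquad u_j=u(\cdot-j),
\qquad \omega\in[0,1]^{\Z^d}.
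\]
Here $u\ge0$ is bounded, measurable, and vanishes outside a cube
$Q=[-\ell/2,\ell/2]^d$ with $\ell\in\N$. The $\omega_j$ are independent and
their distributions have no atoms. The potential is bounded, so $H_\omega$ is
self-adjoint on $H^2(\R^d)$ and $C_c^\infty(\R^d)$ is a core.

\begin{theorem}\label{contthm}
Suppose that $\sum_ju_j\ge c>0$ almost everywhere. Then, with probability one,
every eigenvalue $E$ of $H_\omega$ with
\[
E<\frac{\pi^2c}{2\,\ell^{d+2}\|u\|_\infty}
\]
is simple.
\end{theorem}

For example, if $u$ is the indicator function of the unit cube, the range is
$E<\pi^2/2$.

Dietlein and Elgart \cite[Corollary~2.3]{DE} proved simplicity below a
threshold of the same form, for distributions with a bounded density and
within the region of localization; see also the earlier paper \cite{CGK2}.
They deduce it, by the argument of \cite{KM}, from a finite-volume
level-spacing estimate. That estimate combines a Hellmann--Feynman bound for
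isolated clusters of eigenvalues, Neumann bracketing and Cartan's lemma. We
take from them the idea of playing a Hellmann--Feynman statement against the
Neumann spectral gap. The new ingredient is the following exact statement in
infinite volume. It holds at all energies, and the eigenvalues need not be
isolated.

\begin{proposition}\label{HF}
With probability one, for every $j\in\Z^d$ and every $E\in\R$, the number
$\ip{\varphi}{u_j\varphi}$ is the same for all unit vectors
$\varphi\in\ker(H_\omega-E)$.
\end{proposition}

\begin{proof}
Fix $j$. The function $S(f,g)=\ip{f}{u_jg}/\ip{f}{g}$ is defined and
continuous on the open subset of $L^2\times L^2$ where $\ip fg\ne0$. Consider
the closed balls in $L^2$ with rational radii and with centres in a fixed
countable dense set. Call two such balls $K,L$ \emph{separated} if $S$ is
defined on $K\times K$ and on $L\times L$, and
$S(K\times K)\cap S(L\times L)=\emptyset$.

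For separated $K,L$ and $n\in\N$, let $F_{K,L,n}$ be the set of $\omega$ for
which there exist $E\in[-n,n]$ and $\varphi,\psi\in\ker(H_\omega-E)$ with
$\varphi\in K$ and $\psi\in L$. By continuity of $S$, any two unit vectors
with $S(\varphi,\varphi)\ne S(\psi,\psi)$ lie in separated balls. So these
countably many sets contain every $\omega$ for which the assertion fails at
$j$. By Fubini's theorem it suffices to check the two steps of
Section~\ref{proof} for $F=F_{K,L,n}$.

\emph{Step 1: with the other coordinates fixed, at most one value of
$\omega_j$ gives a point of $F$.} Suppose that $\omega,\omega'\in F$ differ
only at $j$, with $\omega'_j-\omega_j=t\ne0$ and with witnesses
$(E,\varphi,\psi)$ and $(E',\varphi',\psi')$. Green's identity now reads
$(E'-E)\ip f{f'}=t\ip f{u_jf'}$. Hence
\[
S(\varphi,\varphi')=\frac{E'-E}{t}=S(\psi,\psi'),
\]
which contradicts the separation of $K$ and $L$.

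\emph{Step 2: $F$ is closed.} Let $\omega^k\in F$ converge coordinatewise to
$\omega$, with witnesses $(E_k,\varphi_k,\psi_k)$. Closed balls in $L^2$ are
weakly sequentially compact. So along a subsequence $E_k\to E\in[-n,n]$,
$\varphi_k\rightharpoonup\varphi\in K$ and $\psi_k\rightharpoonup\psi\in L$.
For $g\in C_c^\infty$ only finitely many $u_ig$ are nonzero, so
$(H_{\omega^k}-E_k)g\to(H_\omega-E)g$ in norm. Therefore
\[
\ip{\varphi}{(H_\omega-E)g}=\lim_k\ip{\varphi_k}{(H_{\omega^k}-E_k)g}=0 .
\]
Since $C_c^\infty$ is a core, $\varphi\in\ker(H_\omega-E)$. The same holds for
$\psi$, so $\omega\in F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{contthm}]
Take $\omega$ for which the conclusion of Proposition~\ref{HF} holds, and let
$\varphi,\psi\in\ker(H_\omega-E)$ be orthonormal. For each $j$ choose
$f_j=a_j\varphi+b_j\psi$, with $|a_j|^2+|b_j|^2=1$, whose integral over $Q+j$
is zero. The first nonzero Neumann eigenvalue of $Q$ is $\pi^2/\ell^2$. So
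Proposition~\ref{HF}, the Poincar\'e inequality and the Cauchy--Schwarz
inequality give
\[
\int u_j|\varphi|^2=\int u_j|f_j|^2
\le\frac{\ell^2\|u\|_\infty}{\pi^2}\int_{Q+j}|\nabla f_j|^2
\le\frac{\ell^2\|u\|_\infty}{\pi^2}
\int_{Q+j}\bigl(|\nabla\varphi|^2+|\nabla\psi|^2\bigr).
\]
Now sum over $j$. Almost every point lies in exactly $\ell^d$ of the cubes
$Q+j$. Also $\|\nabla\varphi\|^2\le E$ and $\|\nabla\psi\|^2\le E$, because
the potential is nonnegative. Hence $c\le2\ell^{d+2}\|u\|_\infty E/\pi^2$, so
$E$ is not below the stated threshold.
\end{proof}

\paragraph{Scope.} These arguments concern the multiplicity of eigenvalues
only. They do not give the quantitative level-spacing bounds of \cite{M,DE} or
the simplicity of the singular continuous spectrum proved in \cite{JL}, and
they do not cover distributions with atoms.

\end{document}
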